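# How to Sell Hard Information: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An intermediary designs a test of an asset's value, charges the owner for taking it and for disclosing the score, and maximizes her revenue in the worst equilibrium. Ali, Haghpanah, Lin, and Siegel showed that a step-exponential-step test is optimal and that the disclosure fee must be positive. They also determined when the testing fee is positive and gave a tight bound on revenue. I give a short, self-contained proof of all four statements. Indexing scores by their quantiles reduces the design problem to a maximization over four numbers, which also yields a formula for the revenue guarantee under any prior.

## 1 Introduction

This paper revisits the problem of an intermediary who sells verifiable evidence. The owner of an asset can pay her to test it and, having seen the score, can pay again to show the score to a competitive market. Buyers who see nothing cannot tell whether he skipped the test or is hiding a poor result. The game may have many equilibria, and the intermediary judges each test and pair of fees by the worst one.

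What test should she offer, and what should she charge? Ali, Haghpanah, Lin, and Siegel (2022), henceforth AHLS, answer these questions in their Proposition 2. Some optimal test has an atom at a low score, an exponential distribution of intermediate scores, and possibly an atom at a high score. Disclosure is never free, and revenue obeys a bound that binary priors attain.

Their proof rests on twelve lemmas.[^1] It obtains an optimum from weak compactness of the set of score distributions, after showing that the equilibrium constraints survive weak limits. It then uses three separate improvement arguments, for the revenue bound, the disclosure fee, and the shape of the test.

The proof below needs neither limits of distributions nor improvement arguments. It starts from one observation. Let $A(u)$ be the average of the lowest fraction $u$ of scores. If exactly those scores are concealed, the marginal owner would pay $uA'(u)$ to disclose. Ruling out equilibria with more concealment at a disclosure fee $d$ therefore requires $A'(u)\ge d/u$. Integrating this inequality gives a restriction on four numbers. Conversely, any four numbers that satisfy the restrictions and come close to the optimum determine a step-exponential-step test. Existence is then a matter of compactness in $\mathbb R^4$, and the revenue bound follows from $e^x\ge 1+x$.

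Section 2 shows the argument in an example, and Section 3 sets out the model. Sections 4 and 5 give the reduction and the main result. Section 6 records two by-products. Complete proofs are in the Appendix.

The problem belongs to the literature on verifiable disclosure (Grossman, 1981; Milgrom, 1981), with disclosure costs as in Jovanovic (1982) and Verrecchia (1983) and a strategic certifier as in Lizzeri (1999). Later work changes the intermediary's instruments. Gan and Li (2024) let prices depend on the evidence and on the probability of disclosure. Haghpanah, Lin, and Siegel (2026) let her price sets of signals.

My main debt is to AHLS. The model, the theorem, the relaxed problem, and the binary-prior optimum are theirs. So are the option-value and highest-threshold arguments, which I reprove in the limited form needed here. The inequality $A'(u)\ge d/u$ is the quantile counterpart of their differential inequality for the integrated score distribution, and it expresses their demand-curve intuition. They also use the binary-prior optimum to improve on a two-score test, as I do in Lemma 3.

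The other ingredients are standard. Quantiles appear in the price-theoretic treatment of auctions by Bulow and Roberts (1989), and in information design in Kleiner, Moldovanu, and Strack (2021) and Bergemann, Heumann, and Morris (2026). The contribution here is the reduction to four numbers and the proof built on it.

[^1]: Statement numbers and my description of the original proof refer to the 2020 arXiv version of AHLS. I have not compared it with the appendix of the journal version, and I know of no proof outside AHLS.

## 2 An Example

Take the example of AHLS: the asset is worth $0$ or $1$ with equal probability, and testing is free. The discussion in this section is informal.

Let $Q(u)$ be the score at quantile $u$, so that $uA(u)=\int_0^uQ$. If the lowest fraction $u$ of scores is concealed, silence fetches the price $A(u)$. The marginal owner's gain from disclosing is
$$Q(u)-A(u)=uA'(u).$$
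Suppose that at most a fraction $g$ is to be concealed in any equilibrium. Then this gain must cover the fee $d$ at every $u>g$. At $u=1$ this says that $d\le 1/2$. Dividing by $u$ and integrating gives
$$d\ln(1/g)\le A(1)-A(g)\le 1/2 .$$
Revenue is therefore at most
$$d\,(1-e^{-1/(2d)})\le \tfrac12(1-1/e).$$

Equality requires $d=1/2$, $g=1/e$, and $Q(u)=1+\frac12\ln u$ above $g$. A logarithmic quantile function is an exponential distribution function, so the calculation delivers both the bound and the test. The general proof adds two numbers, $q$ and $z$, to keep track of the testing fee.

## 3 Model

### 3.1 The Setting

An agent owns an asset of unknown value $\theta\sim F$. The lowest and highest points in the support of $F$ are $\underline\theta<\overline\theta$, and the mean is $\mu$. Write
$$L=\mu-\underline\theta>0,\qquad H=\overline\theta-\mu>0 .$$

A test produces a score $s$ with $E[\theta\mid s]=s$. The score distributions that tests can produce are exactly the mean-preserving contractions of $F$ (Blackwell, 1953; Strassen, 1965). These are the distributions $G$ with $E_G[\varphi]\le E_F[\varphi]$ for every convex $\varphi$, and I denote their set by $\Gamma(F)$. Each has mean $\mu$ and support in $[\underline\theta,\overline\theta]$.

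A *test-fee structure* $(G,t,d)$ consists of $G\in\Gamma(F)$, a testing fee $t\in\mathbb R$, and a disclosure fee $d\in\mathbb R$. AHLS write $\phi_t$ and $\phi_d$ for the fees. Let $\underline s_G$ be the lowest point in the support of $G$, and put
$$V_G(x)=E_G[(s-x)^+],\qquad m_G(x)=E_G[s\mid s\le x]\quad(x\ge\underline s_G),$$
with $m_G(\underline s_G)=\underline s_G$. The function $V_G$ is nonincreasing. The function $m_G$ is nondecreasing and is at most $\min\{x,\mu\}$.

The agent chooses whether to pay $t$ and learn the score, and then whether to pay $d$ and disclose it. Competition among buyers makes a disclosed score $s$ sell for $s$. Otherwise the asset sells at a non-disclosure price $p$. An *equilibrium* is a price $p$ and a possibly mixed strategy for the agent with the following properties.

1. Scores above $p+d$ are disclosed, and scores below $p+d$ are concealed.
2. The agent tests if $V_G(p+d)>t$, and does not test if $V_G(p+d)<t$.
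3. If non-disclosure has positive probability, $p$ is the expected value of the asset given non-disclosure. Otherwise $p$ may be any point of $[\underline\theta,\overline\theta]$.

These are the equilibria of AHLS with the buyers' bids substituted out.

### 3.2 Maximal Revenue Guarantees

The *revenue guarantee* of a test-fee structure is the infimum of expected fee payments over its equilibria. The *maximal revenue guarantee* $R_M$ is the supremum of this quantity over all structures.

The supremum need not be attained, so AHLS define optimality through a *relaxed problem*. It is to maximize the revenue $t+d(1-G(\tau))$ over structures $(G,t,d)$ and thresholds $\tau\ge\underline s_G$, subject to
$$t\le V_G(\mu+d),\tag{w-P}$$
$$m_G(\tau)=\tau-d,\qquad m_G(x)\le x-d\quad\text{for all }x>\tau.\tag{w-HE}$$
A structure is *robustly optimal* if, with some threshold, it solves this problem. I do not assume that the problem has a solution or that its value is $R_M$. Both facts are proved below.

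## 4 Preliminary Steps

### 4.1 Shifting from Scores to Quantiles

For a distribution $G$ with bounded support and $u\in(0,1]$, define
$$Q_G(u)=\inf\{x:G(x)\ge u\},\qquad C_G(u)=\int_0^u\big(\mu-Q_G(v)\big)\,\mathrm dv,\qquad A_G(u)=\mu-\frac{C_G(u)}u .$$
With $C_G(0)=0$, the function $C_G$ is continuous and concave on $[0,1]$. The function $A_G$ is the average of the lowest fraction $u$ of scores, so it is nondecreasing and locally Lipschitz. Directly from the definitions,
$$A_G(G(x))=m_G(x)\ \text{ if }G(x)>0,\qquad uA_G'(u)=Q_G(u)-A_G(u)\ \text{ a.e.}\tag{1}$$

I use the textbook quantile form of the convex order (Shaked and Shanthikumar, 2007, Theorem 3.A.5):
$$G\in\Gamma(F)\iff C_G(1)=0\ \text{ and }\ C_G\le C_F\text{ on }[0,1].\tag{2}$$

For $G\in\Gamma(F)$, the maximum of $C_G$ is attained at $u=G(\mu)$ and equals $E_G[(\mu-s)^+]=V_G(\mu)$. Let $R_0=V_F(\mu)>0$. Because $\underline\theta\le Q_F\le\overline\theta$ and $C_F(1)=0$,
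$$C_F(u)\le\min\{Lu,\ H(1-u),\ R_0\}.\tag{3}$$

### 4.2 Finding a Bad Equilibrium

To bound a revenue guarantee from above, it is enough to exhibit one equilibrium.

**Lemma 1.** *Every test-fee structure $(G,t,d)$ has an equilibrium whose revenue either is at most $R_0$ or equals the revenue of a feasible point $(G,t,d,\tau)$ of the relaxed problem.*

The equilibrium has no testing if the testing fee is too high, and otherwise full disclosure if $d\le0$. In the remaining case it uses the highest equilibrium threshold.

### 4.3 A Problem in Four Numbers

The *reduced problem* is to maximize
$$W=qz+(q-g)\,d$$
over $0\le g\le q\le1$, $\ 0\le z\le L$, and $0\le d\le H$, subject to
$$qz\ge(1-q)\,d,\tag{4}$$
$$u\Big(z+d\ln\frac qu\Big)\le C_F(u)\qquad\text{for all }u\in[g,q].\tag{5}$$
The left side of (5) is read as $0$ at $u=0$. Denote the value of this problem by $W^*$.

The next lemma explains the variables. The number $g$ is the probability of concealment. The number $q$ is the probability that the score would be concealed if silence fetched $\mu$, and $z$ is the average amount by which such scores fall short of $\mu$.

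**Lemma 2.** *Let $(G,t,d,\tau)$ be feasible in the relaxed problem, with positive revenue. Put*
$$g=G(\tau),\qquad q=G(\mu+d),\qquad z=\mu-m_G(\mu+d).$$
*Then $(g,q,z,d)$ is feasible in the reduced problem, and the revenue equals $W-[V_G(\mu+d)-t]\le W$.*

Constraint (4) says that the option value of the test is nonnegative. Constraint (5) is the integrated inequality of Section 2, combined with (2).

**Lemma 3.** *The reduced problem has a solution, and every solution has $d>0$ and $0<g<q$. Moreover,*
$$R_0<W^*\le H\big(1-e^{-L/H}\big),$$
*with equality on the right if $F$ has binary support.*

The term $qz$ of the objective never exceeds $R_0$, while an explicit feasible point earns more than $R_0$. So the term $(q-g)d$ is positive at every solution. This single comparison gives both a positive disclosure fee and a nondegenerate exponential segment.

## 5 Robustly Optimal Test-fee Structures

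A structure $(G,t,d)$ is *step-exponential-step* if, for some $g\in[0,1]$ and $\tau_0<\tau_1<\tau_2\le\tau_3$,
$$G(s)=\begin{cases}0&s<\tau_0,\\ g&\tau_0\le s<\tau_1,\\ g\,e^{(s-\tau_1)/d}&\tau_1\le s<\tau_2,\\ q&\tau_2\le s<\tau_3,\\ 1&s\ge\tau_3,\end{cases}\qquad\qquad\begin{aligned}d&=\tau_1-\tau_0,\\ q&=g\,e^{(\tau_2-\tau_1)/d},\\ t&=(1-q)(\tau_3-\mu-d).\end{aligned}$$

Parts (a)–(d) below are Proposition 2 of AHLS. The formula $R_M=W^*$ is an addition.

**Proposition 1.** *For every prior $F$, the relaxed problem has value $R_M=W^*$, and the following hold.*

*(a) Some step-exponential-step structure is robustly optimal.*

*(b) In every robustly optimal structure, $d>0$.*

*(c) In every robustly optimal structure, $t>0$ if and only if $G$ gives positive probability to $(\mu+d,\overline\theta]$.*

*(d) $R_M\le(\overline\theta-\mu)\big(1-e^{(\underline\theta-\mu)/(\overline\theta-\mu)}\big)$, with equality if the support of $F$ is $\{\underline\theta,\overline\theta\}$.*

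Lemmas 1–3 show that no structure guarantees more than $W^*$. It remains to turn four numbers back into a test. The construction makes the inequality $A'(u)\ge d/u$ bind on $[g,q]$, and pools the quantiles on each side of that interval.

**Lemma 4.** *Let $(g,q,z,d)$ be feasible in the reduced problem, with $d>0$ and $0<g<q$. Then there is a step-exponential-step structure $(G,t,d)$ with the following properties.*

*(i) $(G,t,d,\tau_1)$ is feasible in the relaxed problem and has revenue $W$.*

*(ii) For $0<\varepsilon<d$, in every equilibrium of $(G,t,d-\varepsilon)$ the asset is tested and all scores $s\ge\tau_1$ are disclosed. Hence this structure guarantees at least $W-\varepsilon$.*[^2]

[^2]: The only other score is $\tau_0$. If it is ever concealed, then $p=\tau_0$ and concealing it is strictly optimal. If it is always disclosed, then $p<\tau_0$. So the equilibrium outcome is unique if off-path prices may not fall below the lowest score. No other statement in the paper depends on this convention.

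## 6 Extensions

Proposition 1 does not rely on this section.

### 6.1 Features of All Optimal Tests

The equality cases of the proof recover two further results of AHLS: the necessity of the exponential segment, and their Proposition 3.

**Proposition 2.** *If $(G,t,d,\tau)$ solves the relaxed problem, then $Q_G(u)=\tau+d\ln(u/g)$ on the nonempty interval $(g,q]$, with $g$ and $q$ as in Lemma 2. If $F$ has binary support, the solution is unique: $t=0$, $d=H$, and*
$$G(s)=\max\{e^{-L/H},\,e^{(s-\overline\theta)/H}\}\quad\text{on }[\underline\theta,\overline\theta].$$

### 6.2 Limits of Nearly Optimal Structures

One could instead call a structure optimal if it is a limit of structures whose guarantees approach $R_M$. Lemma 4(ii) shows that part (a) of Proposition 1 holds under this definition. So do parts (b) and (c), by the next result.

**Proposition 3.** *Suppose that $G^n\to G$ weakly, that $(t^n,d^n)\to(t,d)$, and that the revenue guarantees of $(G^n,t^n,d^n)$ tend to $R_M$. Then $d\ge R_M-R_0>0$ and $t=V_G(\mu+d)$.*

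## 7 Conclusion

Protection against the worst equilibrium requires the non-disclosure price to rise at a rate of at least $d$ in the logarithm of the concealed fraction. The prior limits how far that price can fall. Together, these two facts reduce the intermediary's problem to four numbers, and the step-exponential-step test is the one that makes the first requirement bind.

## A Appendix

I drop the subscript $G$ from $V$, $m$, $Q$, $A$, and $\underline s$.

### A.1 Proofs for Section 4

#### A.1.1 Proof of Lemma 1

If $t\ge V(\mu+d)$, then not testing, with $p=\mu$, is an equilibrium with zero revenue. So suppose that $t<V(\mu+d)$. Testing is then optimal at every price $p\le\mu$.

If $d\le0$, then testing and disclosing every score, with $p=\underline s$, is an equilibrium. Its revenue is
$$t+d<E_G[(s-\mu-d)^++d]\le V(\mu)=\max C_G\le R_0 .$$

If $d>0$, we use the fixed-point argument of Tarski (1955). The set
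$$X=\{x\ge\underline s:\ x\le m(x)+d\}$$
contains $\underline s$ and is bounded above by $\mu+d$. Let $\tau=\sup X$ and $y=m(\tau)+d$. Since $m$ is nondecreasing, every $x\in X$ is at most $y$, so $\tau\le y$. Hence $y\le m(y)+d$, so $y\in X$ and $y=\tau$. No $x>\tau$ lies in $X$, so (w-HE) holds.

Because $\tau\ge\underline s+d$, we have $G(\tau)>0$. Thus testing and disclosing exactly the scores above $\tau$, with $p=m(\tau)=\tau-d$, is an equilibrium. Its revenue is $t+d(1-G(\tau))$. ∎

#### A.1.2 Proof of Lemma 2

From $m(\tau)=\tau-d$ we get $d\ge0$ and $\tau\le\mu+d$. So $g\le q$, $\ q\ge G(\mu)>0$, and $0\le z\le L$. Since $G$ has mean $\mu$,
$$V(\mu+d)=E_G\big[(s-\mu)\mathbf 1_{s>\mu+d}\big]-(1-q)d=qz-(1-q)d .$$
This gives (4) and the formula for revenue. Also $g<1$, since otherwise $q=1$, $z=0$, and $W=0$.

Take $u\in(g,1]$ and let $x=Q(u)$. Then $G(\tau)<u\le G(x)$, so $x>\tau$. By (1) and (w-HE),
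$$A(u)\le A(G(x))=m(x)\le x-d=Q(u)-d .$$
At $u=1$ this gives $d\le Q(1)-\mu\le H$. By (1), it also gives
$$A'(u)\ge d/u\qquad\text{for a.e. }u\in(g,1].\tag{6}$$
Integrate from $u$ to $q$ and use $A(q)=\mu-z$. For every positive $u\in[g,q]$, we obtain $z+d\ln(q/u)\le\mu-A(u)$. Multiplying by $u$ and applying (2),
$$u\Big(z+d\ln\frac qu\Big)\le C_G(u)\le C_F(u),\tag{7}$$
which is (5). ∎

#### A.1.3 Proof of Lemma 3

*Lower bound.* Let $r=F(\mu)\in(0,1)$, and put $\ell=R_0/r$ and $h=R_0/(1-r)$. Since $C_F(r)=R_0$, concavity gives $C_F(u)\ge\min\{\ell u,\,h(1-u)\}$, and (3) gives $h\le H$. Consider
$$(g,q,z,d)=(e^{-\ell/h},\,1,\,0,\,h).$$
This point is feasible, because on $[g,1]$ we have both $h\ln(1/u)\le\ell$ and $u\ln(1/u)\le1-u$. Using $e^{x}>1+x$ for $x>0$,
$$W^*\ge h\big(1-e^{-\ell/h}\big)>\frac{h\ell}{h+\ell}=R_0 .$$
If $F$ has binary support, then $\ell=L$ and $h=H$, so $W^*\ge H(1-e^{-L/H})$.

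*Existence.* The function $u\ln(q/u)$ is continuous on $\{0\le u\le q\le1\}$. Writing $u=g+\lambda(q-g)$ with $\lambda\in[0,1]$ turns (5) into a family of weak inequalities between continuous functions of $(g,q,z,d)$. So the feasible set is compact, and a solution exists.

*Nondegeneracy.* By (5) at $u=q$ and (3), every feasible point satisfies
$$qz\le R_0\qquad\text{and}\qquad qz\le H(1-q).\tag{8}$$
Fix a solution. Since $W^*>R_0$, it has $(q-g)d>0$. By (5) and (3), $z+d\ln(q/u)\le L$ for all $u\in(g,q]$. Letting $u\downarrow g$ shows that $g>0$ and $d\ln(q/g)\le L-z$.

*Upper bound.* At this solution, (8) gives $q\le H/(H+z)$. Since $d\le H$,
$$d\Big(1-\frac gq\Big)=\int_0^{d\ln(q/g)}e^{-v/d}\,\mathrm dv\le\int_0^{L-z}e^{-v/H}\,\mathrm dv=H\big(1-e^{(z-L)/H}\big).\tag{9}$$
Therefore
$$W^*=q\Big[z+d\Big(1-\frac gq\Big)\Big]\le H\Big[1-\frac{e^{z/H}}{1+z/H}\,e^{-L/H}\Big]\le H\big(1-e^{-L/H}\big).\tag{10}$$
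∎

### A.2 Proofs for Section 5

#### A.2.1 Proof of Lemma 4

*Construction.* Let $t=qz-(1-q)d$, which is nonnegative by (4), and put
$$\tau_2=\mu+d-z,\qquad\tau_1=\tau_2-d\ln\frac qg,\qquad\tau_0=\tau_1-d,\qquad\tau_3=\mu+d+\frac t{1-q}.$$
If $q<1$, then (4) forces $z>0$, so $\tau_2<\mu+d\le\tau_3$. If $q=1$, then (8) forces $z=t=0$, and we set $\tau_3=\mu+d=\tau_2$. Let $G$ be the distribution with quantile function
$$Q(u)=\begin{cases}\tau_0&0<u\le g,\\ \tau_2-d\ln(q/u)&g<u\le q,\\ \tau_3&q<u\le1.\end{cases}$$
Inverting $Q$ shows that $G$, $t$, and $d$ have the step-exponential-step form.

*Part (i).* For $u\in[g,q]$,
$$C_G(u)=u\Big(z+d\ln\frac qu\Big),\tag{11}$$
because the two sides agree at $u=g$ and both have derivative $\mu-Q(u)$ on $(g,q)$. It follows that
$$C_G(1)=qz-(1-q)(\tau_3-\mu)=0 .$$
By (5), $C_G\le C_F$ on $[g,q]$. The inequality extends to $[0,g]$ and $[q,1]$, since it holds at their endpoints, $C_G$ is affine there, and $C_F$ is concave. So $G\in\Gamma(F)$ by (2).

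Next, $V(\mu+d)=(1-q)(\tau_3-\mu-d)=t$, which gives (w-P). By (11) and (1), $m(x)=x-d$ on $[\tau_1,\tau_2]$. Above $\tau_2$, the function $m$ equals $\tau_2-d$ before $\tau_3$, and equals $\mu\le\tau_3-d$ from $\tau_3$ on. So (w-HE) holds with threshold $\tau_1$. The revenue is $t+d(1-g)=W$.

*Part (ii).* Let $d'=d-\varepsilon$, and fix an equilibrium of $(G,t,d')$ with non-disclosure price $p$. The top of the support of $G$ is $\tau_3>\mu+d'$, so $V(\mu+d')>V(\mu+d)=t$.

Suppose that the asset is tested with probability less than one. Then non-disclosure pools untested assets, whose mean is $\mu$, with a lower tail of scores, so $p\le\mu$. But then $V(p+d')>t$ and the agent strictly prefers to test. Hence the asset is tested with probability one.

Let $x=p+d'$, and suppose that $x\ge\tau_1$. All scores below $x$, including the atom at $\tau_0$, are concealed, and no score above $x$ is. Bayes' rule and (w-HE) then give
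$$p\le m(x)\le x-d=p-\varepsilon,$$
a contradiction. So $x<\tau_1$, and all scores $s\ge\tau_1$ are disclosed. Revenue is at least $t+d'(1-g)\ge W-\varepsilon$. ∎

#### A.2.2 Proof of Proposition 1

By Lemma 3, the reduced problem has a solution to which Lemma 4 applies. The resulting step-exponential-step structure earns $W^*>0$ in the relaxed problem, and by Lemma 2 no feasible point earns more. So the relaxed problem has value $W^*$, and (a) holds.

Lemma 1 now gives $R_M\le\max\{R_0,W^*\}=W^*$. Letting $\varepsilon\downarrow0$ in Lemma 4(ii) gives $R_M\ge W^*$. Hence $R_M=W^*$, and (d) follows from Lemma 3.

Finally, apply Lemma 2 to any solution of the relaxed problem:
$$W^*=W-[V(\mu+d)-t]\le W\le W^* .$$
Both inequalities are therefore equalities. By the second, $(g,q,z,d)$ solves the reduced problem, so $d>0$ by Lemma 3. This is (b). By the first, $t=E_G[(s-\mu-d)^+]$, which is positive exactly when scores above $\mu+d$ have positive probability. This is (c). ∎

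### A.3 Proofs for Section 6

#### A.3.1 Proof of Proposition 2

As just shown, $(g,q,z,d)$ solves the reduced problem, so $d>0$ and $0<g<q$. Constraint (5) binds at $u=g$, since otherwise a slightly smaller $g$ would be feasible and would raise $W$. Thus (7) holds with equality at $u=g$.

This means that $A(u)-d\ln u$ takes the same value at $g$ and at $q$. By (6) this function is nondecreasing, so it is constant on $[g,q]$. Now $A(g)=m(\tau)=\tau-d$, so (1) and left-continuity give $Q(u)=A(u)+d=\tau+d\ln(u/g)$ on $(g,q]$.

If $F$ has binary support, then (9) and (10) hold with equality. This forces $z=0$, $q=1$, $d=H$, and $g=e^{-L/H}$. Hence $t=V(\overline\theta)=0$ and $A(g)=\mu-L=\underline\theta$. So $Q=\underline\theta$ on $(0,g]$ and $\tau=\underline\theta+H$, which determines $G$ as stated. ∎

#### A.3.2 Proof of Proposition 3

For large $n$, the guarantee $R^n$ of $(G^n,t^n,d^n)$ exceeds $R_0$. Lemmas 1 and 2 then supply a feasible point of the reduced problem whose objective $W^n$ satisfies
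$$0\le V_{G^n}(\mu+d^n)-t^n\le W^n-R^n .$$
We have $W^n\le W^*=R_M$, and $W^n\le R_0+d^n$ by (8). The first bound gives $V_{G^n}(\mu+d^n)-t^n\to0$. Each $V_{G^n}$ is $1$-Lipschitz and $G^n\to G$ weakly, so $t=V_G(\mu+d)$. The second bound gives $d^n\ge R^n-R_0$, so $d\ge R_M-R_0>0$. ∎
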